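\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{clm}{Claim}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}^{n}}
\newcommand{\scal}{\mathcal{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[A short proof of curvature estimates for solitons]{A short proof of the curvature estimates for expanding and steady solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Hsiao showed that on a complete gradient Ricci expander, quadratic decay of the Ricci curvature forces the curvature tensor to be $O(r^{-2})$ when $n=4$ and $O(r^{-2}\log r)$ when $n\geq5$. We give a short proof that uses only the maximum principle on compact sets and one integration along the soliton vector field. It requires no integral curvature estimate, volume bound, asymptotic cone or Moser iteration. In the steady case, the same argument gives their polynomial growth theorem and Hsiao's curvature bound under integrable Ricci decay.
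\end{abstract}

\maketitle

\section{Introduction}
A triple $(\M,g,f)$, with $f$ a smooth function on a connected Riemannian manifold $(\M,g)$, is a gradient Ricci soliton if
\begin{equation}\label{eq-soliton}
\Ric+\Hess f=\frac{\lambda}{2}g
\end{equation}
for some $\lambda\in\R$. We are concerned with the \textit{expanding} case $\lambda=-1$ and the \textit{steady} case $\lambda=0$. Throughout, $\M$ is complete and non-compact, and $r$ denotes the distance from a fixed point $x_0$.
\vskip0.2cm

On a soliton, the Ricci tensor often controls the whole curvature tensor. For shrinkers, Munteanu and M.-T. Wang \cite{MW11} and Munteanu and J. Wang \cite{MW17} obtained such control from $L^p$ estimates and Moser iteration, while in dimension four a pointwise method is available \cite{MW15}. For expanders with $\Ric\geq0$ and quadratic scalar curvature decay, Cao-Liu \cite{CL22} proved $|\Rm|=O(r^{-2})$ when $n=4$, and Cao-Liu-Xie \cite{CLX23} proved $|\Rm|=O(r^{-\alpha})$ for every $\alpha<2$ when $n\geq5$. Chan-Hsiao \cite{CH25} then dropped the sign condition and sharpened the rate. Our purpose is to give a simpler proof of their result.

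\begin{thm}[{\cite[Theorem 1]{CH25}}]\label{thm-expander}
Let $(\M,g,f)$, $n\geq4$, be a complete gradient expanding Ricci soliton such that
\begin{equation}\label{eq-hyp}
\limsup_{r\to\infty}r^2|\Ric|<\infty.
\end{equation}
Then there is a constant $C$ such that, outside a compact set,
\[
|\Rm|\leq\frac{C\log r}{r^2}\quad\text{if }n\geq5,
\qquad
|\Rm|\leq\frac{C}{r^2}\quad\text{if }n=4.
\]
\end{thm}

The proof in \cite{CH25} is the only one we know of, and most of it goes into showing that $\Rm$ is bounded. This is done by combining the weighted $L^p$ estimate of \cite{CLX23} with Moser iteration. The iteration needs a lower volume bound, which is obtained by constructing a $\mathcal C^0$ cone at infinity. Once $\Rm$ is bounded, Shi-type estimates and integration along $\nabla f$ give the decay.

Our observation is that this last step, run with the curvature bound as an unknown, also proves the boundedness. Write $F=-f$ and $K=1+\max|\Rm|$, the maximum being taken over a sublevel set of $F$. On suitable, arbitrarily large sublevel sets we find $|\nabla^2\Ric|\leq CK/F$, and integration gives
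\[
|\Rm|\leq CK\,\frac{\log F}{F},
\]
with $C$ independent of the set. The right side is \textit{linear} in $K$, with a coefficient that tends to zero at infinity. Hence $K$ is controlled by the curvature on a fixed compact set, and the same inequality is then the desired decay estimate.
\vskip0.2cm

Since volume plays no role, the method applies equally to steady solitons.

\begin{thm}\label{thm-steady}
Let $(\M,g,f)$ be a complete gradient steady Ricci soliton with $f$ proper. Suppose that $|\Ric|\leq h_0(r)$ for a non-increasing function $h_0:[0,\infty)\to(0,\infty)$.
\begin{enumerate}
\item If $h_0(r)=O(r^{-1})$, then $|\Rm|\leq C(1+r)^N$ for some $C,N>0$.
\item If $h_0$ is integrable, then $|\Rm|$ is bounded.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem 2]{CH25}. Part (2) was proved in \cite[Corollary 3]{CH25} for $h_0=O(r^{-1-\varepsilon})$, and by Hsiao \cite{H26} for integrable $h_0$ by means of harmonic coordinates and $\varepsilon$-regularity.
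\vskip0.2cm

The individual tools below are known, although we prove everything beyond the standard soliton facts. The integration along $\nabla f$ follows \cite{CH25}, and so does the use in dimension four of an inequality from \cite{MW15}. Proposition \ref{prop-shi} is a Bernstein-Shi estimate \cite{S89}; close versions appear in Deruelle \cite{D17} and Bamler-Zhang \cite[Lemma 6.1]{BZ17}. Proposition \ref{prop-borel} is a form of Borel's growth lemma \cite{B97}, or equivalently a one-dimensional point-picking argument as in \cite{P02}. For the Ricci flow, the principle that the curvature cannot double without a definite amount of Ricci curvature appears in B. Wang \cite{W12}; see also \cite{KMW16}. Our contribution is to combine these tools so that no prior curvature bound is needed.

\begin{rmk}
We do not decide whether the logarithm in Theorem \ref{thm-expander} is necessary, and we do not revisit the applications in \cite{CH25} to the structure at infinity.
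\end{rmk}

Section \ref{sec-pre} collects the soliton identities. Section \ref{sec-est} contains the derivative estimate on sublevel sets. Theorems \ref{thm-expander} and \ref{thm-steady} are proved in Sections \ref{sec-exp} and \ref{sec-steady}, respectively.

\section{Preliminaries}\label{sec-pre}
We write $F:=-f$ and $\Delta_f:=\Delta+\nabla_{\nabla F}$, and $\scal$ denotes the scalar curvature. Components are taken in orthonormal frames, with $R_{ij}=\sum_kR_{ikjk}$, and subscripts on $F$ are covariant derivatives. Thus $F_{ij}=R_{ij}-\frac\lambda2g_{ij}$. As usual, $S*T$ stands for a universal linear combination of contractions of $S\otimes T$.

\subsection{Soliton identities}
The following formulas are standard.

\begin{lm}[see \cite{H95,PW10}]
If \eqref{eq-soliton} holds with $\lambda\in\R$, then for some constant $C_0$,
\begin{align}
&\Delta F=\scal-\tfrac{n\lambda}{2},\qquad \scal+|\nabla F|^2+\lambda F=C_0;\label{eq-ham}\\
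&R_{ijkl}F_l=\nabla_iR_{jk}-\nabla_jR_{ik};\label{eq-radial}\\
&\Delta_fT=\lambda T+\Rm*T\quad\text{for }T=\Rm\text{ and for }T=\Ric.\label{eq-lap}
\end{align}
\end{lm}

We need two consequences.

\begin{lm}
If \eqref{eq-soliton} holds with $\lambda\in\R$, then for $T\in\{\Rm,\Ric\}$ and $j\geq0$,
\begin{equation}\label{eq-higher}
\Delta_f\nabla^jT=\Big(1+\frac j2\Big)\lambda\nabla^jT+\sum_{i=0}^j\nabla^i\Rm*\nabla^{j-i}T.
\end{equation}
Moreover,
\begin{equation}\label{eq-transport}
|\nabla_{\nabla F}\Rm-\lambda\Rm|\leq c(n)\big(|\nabla^2\Ric|+|\Ric||\Rm|\big).
\end{equation}
\end{lm}

\begin{proof}
Any tensor $S$ satisfies $\Delta\nabla S-\nabla\Delta S=\Rm*\nabla S+\nabla\Rm*S$ and
\[
F_m\nabla_m\nabla_iS-\nabla_i(F_m\nabla_mS)=F_m[\nabla_m,\nabla_i]S-F_{mi}\nabla_mS.
\]
By \eqref{eq-radial}, the first term on the right has the form $\nabla\Ric*S$. Hence
\[
\Delta_f\nabla S=\nabla\Delta_fS+\tfrac\lambda2\nabla S+\Rm*\nabla S+\nabla\Rm*S,
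\]
and \eqref{eq-higher} follows from \eqref{eq-lap} by induction. Next, the second Bianchi identity gives
\[
F_m\nabla_mR_{ijkl}=\nabla_l(R_{ijkm}F_m)-\nabla_k(R_{ijlm}F_m)-R_{ijkm}F_{ml}+R_{ijlm}F_{mk}.
\]
By \eqref{eq-radial}, the first two terms on the right are sums of components of $\pm\nabla^2\Ric$. The last two add up to $\lambda R_{ijkl}+\Ric*\Rm$. This proves \eqref{eq-transport}.
\end{proof}

In place of the distance function we shall use a smooth proper function
\begin{equation}\label{eq-u}
u:\M\to[2,\infty)\quad\text{with}\quad A:=\sup_{\M}\big(|\nabla u|+|\Delta_fu|\big)<\infty.
\end{equation}

\subsection{Expanding solitons}
\begin{lm}\label{lm-exp}
In the setting of Theorem \ref{thm-expander}, after adding a constant to $F$, there is a $C>0$ such that
\begin{equation}\label{eq-F}
C^{-1}(1+r)^2\leq F\leq C(1+r)^2,\qquad F|\Ric|\leq C,\qquad \big||\nabla F|^2-F\big|\leq C.
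\end{equation}
Moreover, $u:=\log F$ satisfies \eqref{eq-u}, and $\langle\nabla u,\nabla F\rangle\to1$ at infinity.
\end{lm}

\begin{proof}
By \eqref{eq-hyp}, $|(F\circ\sigma)''(t)-\frac12|\leq C(1+t)^{-2}$ along every unit speed minimizing geodesic $\sigma$ from $x_0$. Integrating twice gives $|F-r^2/4|\leq C(1+r)$. So $F$ is proper, and we may add a constant to arrange $F\geq e^2$. Now \eqref{eq-F} and $|\Delta F|\leq C$ follow from \eqref{eq-hyp} and \eqref{eq-ham}. The assertions about $u$ follow from
\[
\nabla u=\frac{\nabla F}{F},\qquad \Delta_fu=\frac{\Delta F+|\nabla F|^2}{F}-\frac{|\nabla F|^2}{F^2}.\qedhere
\]
\end{proof}

\subsection{Steady solitons}
\begin{lm}\label{lm-steady}
Let $(\M,g,f)$ be a steady soliton with $f$ proper and $|\Ric|\to0$ at infinity. Then $u:=\sqrt{4+F^2}$ satisfies \eqref{eq-u}, $u\leq L(1+r)$ for some $L>0$, and $|\langle\nabla u,\nabla F\rangle|\to C_0>0$ at infinity.
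\end{lm}

\begin{proof}
Every complete steady soliton has $\scal\geq0$ \cite{C09}. Thus \eqref{eq-ham} gives $|\nabla F|^2\leq C_0=\Delta_fF$, and $C_0>0$ because the proper function $F$ is not constant. The first two derivatives of $t\mapsto\sqrt{4+t^2}$ are bounded, which yields \eqref{eq-u} and hence $u\leq L(1+r)$. Finally, $|\langle\nabla u,\nabla F\rangle|=(C_0-\scal)|F|/u\to C_0$.
\end{proof}

\section{The derivative estimate on sublevel sets}\label{sec-est}
Throughout this section $\lambda\in\{0,-1\}$, the function $u$ satisfies \eqref{eq-u}, and $C$ depends only on $n$ and $A$.

\begin{prop}\label{prop-shi}
Let $x\in\M$ and $K\geq1$. If $|\Rm|\leq4K$ on $\Omega:=\{|u-u(x)|\leq K^{-1/2}\}$, then
\[
|\nabla^j\Ric|(x)\leq CK^{j/2}\max_\Omega|\Ric|\qquad\text{for }j=1,2.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop-shi}]
We work in the metric $Kg$, which satisfies \eqref{eq-soliton} with $\lambda/K\in[-1,0]$ in place of $\lambda$. Put $v:=\sqrt K\,(u-u(x))$. In the new metric we have $|\nabla v|+|\Delta_fv|\leq A$, and $|\Rm|\leq4$ on the compact set $\Omega=\{|v|\leq1\}$. By scaling, it suffices to prove in this metric that $|\nabla^j\Ric|(x)\leq C\varepsilon$ whenever $\varepsilon>\max_\Omega|\Ric|$.

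Consider the pair $T:=(\Rm,\varepsilon^{-1}\Ric)$. Then $|T|\leq5$ on $\Omega$, and $|\nabla^i\Rm|\leq|\nabla^iT|$. Since \eqref{eq-higher} is linear in $T$, for $j\leq2$ we have
\begin{equation}\label{eq-pair}
|\Delta_f\nabla^jT|\leq C|\nabla^jT|+C\sum_{i=0}^j|\nabla^iT||\nabla^{j-i}T|.
\end{equation}
We show by induction that $|\nabla^jT|\leq C$ on $\Omega_j:=\{|v|\leq2^{-j}\}$ for $j=0,1,2$, which will finish the proof.

Assume this is known up to order $j\leq1$, and let $S:=\nabla^jT$. On $\Omega_j$, \eqref{eq-pair} gives
\[
|S|+|\Delta_fS|\leq C,\qquad|\Delta_f\nabla S|\leq C(1+|\nabla S|).
\]
The function $\phi:=4^{-j}-v^2$ satisfies $0\leq\phi\leq1$ and $|\nabla\phi|+|\Delta_f\phi|\leq C$ there. Therefore $\Delta_f|S|^2\geq2|\nabla S|^2-C$ and
\begin{align*}
\Delta_f(\phi^2|\nabla S|^2)&\geq2\phi^2|\nabla^2S|^2-8\phi|\nabla\phi||\nabla S||\nabla^2S|-C(1+|\nabla S|^2)\\
&\geq-B(1+|\nabla S|^2)
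\end{align*}
for some $B=B(n,A)\geq1$. So $G:=\phi^2|\nabla S|^2+B|S|^2$ satisfies
\[
\Delta_fG\geq|\nabla S|^2-C\quad\text{on }\Omega_j.
\]
At a maximum point of $G$ on $\Omega_j$, either $\phi=0$, or the point is interior and $|\nabla S|^2\leq C$ there. In both cases $\max_{\Omega_j}G\leq C$. As $\phi\geq3/16$ on $\Omega_{j+1}$, we get $|\nabla S|\leq C$ on $\Omega_{j+1}$.
\end{proof}

To apply this up to the boundary of a sublevel set, we need to control the curvature slightly beyond it. For $s\geq\min u$, define the finite, non-decreasing function
\[
m(s):=1+\max_{\{u\leq s\}}|\Rm|,
\]
and call $s$ \textit{good} if $m\big(s+m(s)^{-1/2}\big)\leq4m(s)$.

\begin{prop}\label{prop-borel}
Every interval $[t,t+2]$ with $t\geq\min u$ contains a good number.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop-borel}]
Suppose not, and set $s_0:=t$, $s_{k+1}:=s_k+m(s_k)^{-1/2}$. By induction, $m(s_k)\geq4^k$ and $s_k\leq t+2-2^{1-k}$ for all $k$. This contradicts $m(t+2)<\infty$.
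\end{proof}

If $s$ is good, Proposition \ref{prop-shi} applies with $K=m(s)$ at every point of $\{u\leq s\}$. Thus, for good $s$,
\begin{equation}\label{eq-key}
\big(|\nabla\Ric|+|\nabla^2\Ric|\big)(x)\leq C\,m(s)\max_{\{|u-u(x)|\leq1\}}|\Ric|\qquad\text{if }u(x)\leq s.
\end{equation}

\section{Main Theorem - expanding solitons}\label{sec-exp}
\begin{proof}[Proof of Theorem \ref{thm-expander}]
Take $u=\log F$ as in Lemma \ref{lm-exp}. Let $s$ be good and put $K:=m(s)$. The constants below may depend on the soliton, but not on $s$.

The function $F$ changes by a factor of at most $e$ when $u$ changes by at most $1$. So \eqref{eq-key} and \eqref{eq-F} give
\begin{equation}\label{eq-dric}
F\big(|\nabla\Ric|+|\nabla^2\Ric|\big)\leq CK\quad\text{on }\{u\leq s\}.
\end{equation}
Next, write
\[
\nabla_{\nabla F}(F\,\Rm)=(|\nabla F|^2-F)\,\Rm+F\,(\nabla_{\nabla F}\Rm+\Rm).
\]
By \eqref{eq-transport}, \eqref{eq-F} and \eqref{eq-dric}, it follows that
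\begin{equation}\label{eq-ode}
|\nabla_{\nabla F}(F\,\Rm)|\leq CK\quad\text{on }\{u\leq s\}.
\end{equation}

Fix $u_0$, independent of $s$, such that $\langle\nabla u,\nabla F\rangle\geq\frac12$ on $\{u\geq u_0\}$. The integral curve of $-\nabla F$ from a point $x\in\{u\leq s\}$ stays in this compact set, and it reaches $\{u\leq u_0\}$ within time $2u(x)$. At that moment $F|\Rm|\leq e^{u_0}K$. Integrating \eqref{eq-ode} along the curve, and using $u\geq2$, we obtain
\begin{equation}\label{eq-main}
|\Rm|\leq C_1K\,\frac{\log F}{F}\quad\text{on }\{u\leq s\},
\end{equation}
with $C_1$ independent of $s$.

Now fix $u_1\geq\min u$ such that $C_1F^{-1}\log F\leq\frac12$ on $\{u\geq u_1\}$. By \eqref{eq-main}, $|\Rm|\leq K/2$ on $\{u_1\leq u\leq s\}$. Hence $K\leq m(u_1)+K/2$, that is,
\[
K\leq2m(u_1).
\]
By Proposition \ref{prop-borel}, we may let $s\to\infty$ through good numbers in \eqref{eq-main} and \eqref{eq-dric}. This gives
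\begin{equation}\label{eq-final}
|\Rm|\leq\frac{C\log F}{F},\qquad|\nabla\Ric|\leq\frac CF\qquad\text{on }\M.
\end{equation}
Since $F$ is comparable to $(1+r)^2$, the case $n\geq5$ is proved.
\vskip0.2cm

Let $n=4$. At a point where $\nabla F\neq0$, choose an orthonormal frame with $e_4=\nabla F/|\nabla F|$. By \eqref{eq-radial}, every component of $\Rm$ with an index $4$ is bounded by $2|\nabla\Ric|/|\nabla F|$. Up to symmetry, the remaining components are given, for $\{a,b,c\}=\{1,2,3\}$ and without summation, by
\begin{align*}
R_{acbc}&=R_{ab}-R_{a4b4},\\
2R_{abab}&=(R_{aa}-R_{a4a4})+(R_{bb}-R_{b4b4})-(R_{cc}-R_{c4c4}).
\end{align*}
Together with \eqref{eq-F} and \eqref{eq-final}, this shows that for large $r$,
\[
|\Rm|\leq C\Big(|\Ric|+\frac{|\nabla\Ric|}{|\nabla F|}\Big)\leq\frac{C}{r^2}.\qedhere
\]
\end{proof}

\section{Main Theorem - steady solitons}\label{sec-steady}
\begin{proof}[Proof of Theorem \ref{thm-steady}]
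In both cases $|\Ric|\to0$, so we may take $u$ and $L$ as in Lemma \ref{lm-steady}. Then $|\Ric|\leq h(u)$, where $h(t):=h_0(\max\{t/L-1,0\})$ is non-increasing. Fix $u_0\geq\min u$ such that $|\langle\nabla u,\nabla F\rangle|\geq C_0/2$ on $\{u\geq u_0\}$.

\begin{clm}\label{clm-double}
There is a $\delta>0$ such that $m(t')\leq2m(t)$ whenever $u_0\leq t\leq t'$ and $\int_{t-1}^{t'+1}h\leq\delta$.
\end{clm}

To see this, choose a good $s\in[t',t'+2]$. On $\{t\leq u\leq s\}$, the vector field $V:=\nabla F/\langle\nabla u,\nabla F\rangle$ satisfies $Vu=1$. By \eqref{eq-transport} and \eqref{eq-key},
\[
|\nabla_V\Rm|\leq C_2\,m(s)\,h(u-1)
\]
on this compact set, with $C_2$ independent of $t,t',s$. Following $-V$ down to the level $\{u=t\}$, we find
\[
m(s)\leq m(t)+C_2\,m(s)\int_{t-1}^{t'+1}h.
\]
With $\delta:=1/(2C_2)$ we get $m(t')\leq m(s)\leq2m(t)$, which proves the claim.

In case (1), $h(t)=O(t^{-1})$. So there is a $\theta>1$ such that $\int_{t-1}^{\theta t+1}h\leq\delta$ for all large $t$, and Claim \ref{clm-double} gives $m(\theta t)\leq2m(t)$. Iterating, we obtain $m(t)\leq Ct^N$ with $N=\log2/\log\theta$. The assertion follows from $u\leq L(1+r)$.

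In case (2), $h$ is integrable. Fix $t\geq u_0$ with $\int_{t-1}^\infty h\leq\delta$ and let $t'\to\infty$ in Claim \ref{clm-double}. Then $|\Rm|\leq2m(t)$ on $\M$.
\end{proof}

\begin{thebibliography}{KMW16}

\bibitem[BZ17]{BZ17} R. H. Bamler and Q. S. Zhang, \textit{Heat kernel and curvature bounds in Ricci flows with bounded scalar curvature}, Adv. Math. 319 (2017); arXiv:1501.01291.

\bibitem[B97]{B97} E. Borel, \textit{Sur les z\'eros des fonctions enti\`eres}, Acta Math. 20 (1897).

\bibitem[CL22]{CL22} H.-D. Cao and T. Liu, \textit{Curvature estimates for four-dimensional complete gradient expanding Ricci solitons}, J. Reine Angew. Math. 790 (2022); arXiv:2111.09848.

\bibitem[CLX23]{CLX23} H.-D. Cao, T. Liu and J. Xie, \textit{Complete gradient expanding Ricci solitons with finite asymptotic scalar curvature ratio}, Calc. Var. Partial Differential Equations 62 (2023); arXiv:2203.13178.

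\bibitem[CH25]{CH25} P.-Y. Chan and M. Hsiao, \textit{Curvature estimates for steady and expanding solitons in higher dimensions}, arXiv:2512.05625.

\bibitem[C09]{C09} B.-L. Chen, \textit{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009).

\bibitem[D17]{D17} A. Deruelle, \textit{Asymptotic estimates and compactness of expanding gradient Ricci solitons}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 17 (2017); arXiv:1411.2366.

\bibitem[H95]{H95} R. S. Hamilton, \textit{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry II, International Press, 1995.

\bibitem[H26]{H26} M. Hsiao, \textit{Steady soliton with $\mathcal L^1$ decay curvature}, arXiv:2604.20224.

\bibitem[KMW16]{KMW16} B. Kotschwar, O. Munteanu and J. Wang, \textit{A local curvature estimate for the Ricci flow}, J. Funct. Anal. 271 (2016); arXiv:1512.04501.

\bibitem[MW11]{MW11} O. Munteanu and M.-T. Wang, \textit{The curvature of gradient Ricci solitons}, Math. Res. Lett. 18 (2011); arXiv:1006.3547.

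\bibitem[MW15]{MW15} O. Munteanu and J. Wang, \textit{Geometry of shrinking Ricci solitons}, Compos. Math. 151 (2015); arXiv:1410.3813.

\bibitem[MW17]{MW17} O. Munteanu and J. Wang, \textit{Conical structure for shrinking Ricci solitons}, J. Eur. Math. Soc. 19 (2017).

\bibitem[P02]{P02} G. Perelman, \textit{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[PW10]{PW10} P. Petersen and W. Wylie, \textit{On the classification of gradient Ricci solitons}, Geom. Topol. 14 (2010).

\bibitem[S89]{S89} W.-X. Shi, \textit{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989).

\bibitem[W12]{W12} B. Wang, \textit{On the conditions to extend Ricci flow (II)}, Int. Math. Res. Not. (2012); arXiv:1107.5107.

\end{thebibliography}

\end{document}
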